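\documentclass[a4paper,12pt,leqno]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\h}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\br}{\mathrm{Br}}
\newcommand{\inv}{\mathrm{Inv}}
\newcommand{\pic}{\mathbf{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\ext}{\mathrm{Ext}_c}
\newcommand{\cext}{\widehat{\mathrm{Ext}}_c}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}

\title{Degree 2 cohomological invariants of arbitrary algebraic groups}
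\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a group scheme of finite type over a field, not assumed to be smooth, connected or affine. We prove that the normalized invariants of $G$ with values in the Brauer group form the completion $\varprojlim_n E/nE$ of the group $E$ of central extensions of $G$ by $\Gm$. This removes the three hypotheses on $G$ from a theorem of Lourdeaux. The completion is needed: for an abelian variety over a number field, the answer is the profinite completion of the Mordell--Weil group of the dual. We also determine the degree $2$ invariants of $G$ with coefficients in any group of multiplicative type and in any torsion Galois module.

\paragraph{Keywords:} Abelian varieties, Algebraic groups, Brauer groups, Central extensions, Cohomological invariants, Flasque tori.
\end{abstract}

\setcounter{section}{-1}

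\tableofcontents

\section{Introduction}

\paragraph{General context.}
Let $G$ be an algebraic group over a field $k$, that is, a $k$-group scheme of finite type. Following Serre \cite{GMS}, a \emph{degree $2$ invariant} of $G$ with coefficients in $M$ attaches to each $G$-torsor over a field extension $K/k$ an element of $\h^2(K,M)$, compatibly with extension of scalars. It is \emph{normalized} if it vanishes on the trivial torsor. The normalized invariants form a group $\inv^2(G,M)_0$. For $M=\Gm$ the values are Brauer classes, and we write $\inv(G,\br)_0$.

The boundary map of a central extension of $G$ by $M$ is such an invariant. This gives the \emph{connection morphism}
\[ \delta : \ext(G,M)\longrightarrow \inv^2(G,M)_0 , \]
defined on the group of central extensions. Blinstein and Merkurjev \cite[Th.~2.4]{BM} identified $\inv(G,\br)_0$ with the Picard group of $G$ when $G$ is smooth, connected and affine, and reductive if the characteristic is positive. Lourdeaux dropped reductivity.

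\begin{thm}[{\cite[Th.~3.2, Prop.~4.8]{Lo}}]\label{thm lourdeaux}
If $G$ is smooth, connected and affine, then $\delta:\ext(G,\Gm)\to\inv(G,\br)_0$ is an isomorphism.
\end{thm}

The same holds for finite constant groups, by work of Bailey \cite{Ba}. For connected reductive groups, Ballard, Duncan, Lamarche and McFaddin replaced $\Gm$ by a special torus \cite[Th.~3.2]{BDLM}. Totaro \cite{To} studied the mod $p$ invariants of affine group schemes in characteristic $p$. Di Lorenzo and Pirisi \cite{DP1,DP2} showed that the cohomological Brauer group of a smooth quotient stack is the group of its degree $2$ invariants, defined with a continuity condition. Applied to groups, these results concern the affine case. For an abelian variety, Shin \cite[\S4]{Sh} computed $\h^2(\B G,\Gm)$; we shall see that this is not the group of invariants in general.

\paragraph{Content of the paper.}
Put
\[ \cext(G,M)=\varprojlim_n\ \ext(G,M)/n\,\ext(G,M), \]
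where the integers $n\geqslant1$ are ordered by divisibility. Our main result has no hypothesis on the group or on the field.

\begin{thm}[Th.~\ref{thm main}]\label{thm intro}
For every algebraic group $G$ over every field $k$, the connection morphism induces an isomorphism, functorial in $G$,
\[ \hat\delta:\cext(G,\Gm)\overset{\sim}{\longrightarrow}\inv(G,\br)_0 . \]
\end{thm}

If $G$ is affine, then $\ext(G,\Gm)$ has finite exponent and equals its completion, so Theorem~\ref{thm lourdeaux} is a special case. The affine case is close to \cite{BM,DP2}, and we treat it as a preliminary step. The new phenomena come from non-affine groups, for which $\delta$ is in general neither injective nor surjective. For an abelian variety $A$ with dual $A^\vee$, the theorem reads
\[ \inv(A,\br)_0\simeq\varprojlim_n A^\vee(k)/nA^\vee(k). \]
Thus an elliptic curve of positive rank over $\Q$ has uncountably many invariants, but only countably many extensions by $\Gm$.

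The proof works for a larger class of coefficients, and this leads to the following.

\begin{thm}[Th.~\ref{thm coeff}]\label{thm intro coeff}
Let $M$ be an algebraic $k$-group of multiplicative type. For every algebraic $k$-group $G$, the map $\hat\delta:\cext(G,M)\to\inv^2(G,M)_0$ is onto and has finite kernel. It is bijective for all $G$ if and only if $M$ is a flasque torus.
\end{thm}

In particular, every normalized degree $2$ invariant of an algebraic group with coefficients in a finite Galois module is the boundary map of a central extension. Theorem~\ref{thm coeff} also covers arbitrary torsion Galois modules. Surjectivity extends to all commutative affine algebraic groups $M$ exactly when $k$ is perfect (Subsection~\ref{sub comments}).

\paragraph{Plan.}
Section~\ref{sec prelim} collects the tools. In Section~\ref{sec constr} we construct $\hat\delta$, settle the affine case, and introduce a family of affine subgroups which accounts for all torsors over fields. Theorem~\ref{thm intro} is proved in Section~\ref{sec main}. Section~\ref{sec appl} contains Theorem~\ref{thm intro coeff} and examples.

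\paragraph{Some notation.}
\begin{itemize}
\item The field $k$ is arbitrary, of characteristic $p\geqslant0$, with separable closure $k_s$ and algebraic closure $\bar k$. The letter $K$ denotes a field extension of $k$.
\item Sheaves, torsors, quotients and cohomology are taken for the fppf topology, unless stated otherwise. Subgroups are subgroup schemes, and $G^0$ is the identity component of $G$.
\item For an abelian group $E$, we write $E[n]$ for its $n$-torsion and $\widehat E=\varprojlim_n E/nE$.
\end{itemize}

\section{Some preliminaries}\label{sec prelim}

\subsection{The classifying stack}\label{sub BG}

Let $\B G$ be the stack of $G$-torsors, with its big fppf site. An abelian sheaf on $\B G$ is an abelian sheaf $\mathcal F$ on $k$-schemes together with an action of $G$. We write $\h^i(\B G,\mathcal F)_0$ for the kernel of the pullback to $\h^i(k,\mathcal F)$ along the base point $\spec(k)\to\B G$. We use the following standard facts; see \cite[Ch.~VIII]{Gi}.

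The group $\h^0(\B G,\mathcal F)$ consists of the elements of $\mathcal F(k)$ fixed by the group scheme $G$. The group $\h^1(\B G,\mathcal F)_0$ is the group of crossed homomorphisms $G\to\mathcal F$, modulo those of the form $\partial x:g\mapsto gx-x$ with $x\in\mathcal F(k)$.

For a sheaf $M$ with trivial action, $\h^i(\B G,M)=\h^i(k,M)\oplus\h^i(\B G,M)_0$, and
\begin{equation}\label{eq ext}
\h^1(\B G,M)_0=\Hom(G,M),\qquad \h^2(\B G,M)_0=\ext(G,M).
\end{equation}
Here $\ext(G,M)$ is the group of central extensions of sheaves of groups; they are algebraic groups when $M$ is an affine algebraic group. An extension $G'$ corresponds to the $M$-gerbe $\B G'\to\B G$. Conversely, a gerbe which is trivial over the base point gives the automorphism group of an object above that point. The pullback of $\B G'\to \B G$ along a torsor $Y:\spec(K)\to\B G$ is the gerbe of liftings of $Y$ to $G'$, whose class is the boundary of $Y$.

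\subsection{Flasque ind-tori}

\begin{defi}
An \emph{ind-torus} is a sheaf $S=L\otimes\Gm$, where $L$ is a discrete Galois module over $k$ which is free, of any rank, as an abelian group. It is \emph{flasque} if $\h^1(K,L)=0$ for all $K/k$. It is \emph{quasi-trivial} if $L$ has a Galois-stable basis.
\end{defi}

In finite rank these are the usual notions for tori \cite{CTS}. Infinite rank serves only to treat infinite Galois modules in Section~\ref{sec appl}; for Theorem~\ref{thm intro} the reader may take $L=\Z$. A quasi-trivial ind-torus $P$ is flasque, and $\h^1(K,P)=0$, by Shapiro's lemma and Hilbert's Theorem~90. An ind-torus is a filtered colimit of tori. On noetherian schemes its cohomology is therefore \'etale cohomology, and is compatible with passage to local rings and to generic points.

\begin{lemma}\label{lem tori}
Let $S$ be an ind-torus and $X$ a smooth integral scheme of finite type over $K$.
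\begin{enumerate}
\item[(a)] If $K'/K$ is finite, the kernel of $\h^2(K,S)\to\h^2(K',S)$ is killed by $[K':K]$.
\item[(b)] If $W\subset X$ is open with complement of codimension $\geqslant2$, then $\h^i(X,S)=\h^i(W,S)$ for $i\leqslant2$.
\item[(c)] If $V\to X$ is a vector bundle, then $\h^i(X,S)=\h^i(V,S)$ for $i\leqslant1$.
\item[(d)] If $S$ is flasque, then $\h^2(X,S)\to\h^2(K(X),S)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $\h^2(K',S)$ is the Galois cohomology over $K$ of $L\otimes(K_s\otimes_KK')^\times$. Apply the norm $(K_s\otimes_KK')^\times\to K_s^\times$.

(b), (c) By the Hochschild--Serre spectral sequence we may replace $K$ by $K_s$, and then $S$ by $\Gm$. For units and Picard groups the statements are classical. Statement (b) for $i=2$ is purity for the Brauer group, due in this setting to Grothendieck and Gabber; see \cite[Th.~1.1]{Ce}.

(d) This is the argument of \cite[Th.~2.2]{CTS}. Let $j$ be the inclusion of the generic point. On the small \'etale site there is an exact sequence
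\[ 0\to S\to j_*S\to\bigoplus_{x\in X^{(1)}}i_{x*}L\to0 . \]
We have $\h^1(X,i_{x*}L)\subset\h^1(K(x),L)=0$. Also $R^1j_*S=0$ by Hilbert's Theorem~90, since $L$ is constant over the strict henselizations of $X$. Hence $\h^2(X,S)\subset\h^2(X,j_*S)\subset\h^2(K(X),S)$.
\end{proof}

\begin{lemma}\label{lem resolution}
Let $M$ be an algebraic group of multiplicative type, or a torsion Galois module whose elements have order invertible in $k$. There is an exact sequence
\begin{equation}\label{eq resolution}
1\to M\to S\overset{u}{\longrightarrow}P\to1
\end{equation}
where $S$ is a flasque ind-torus and $P$ a quasi-trivial one. In the first case $S$ and $P$ can be taken to be tori.
\end{lemma}

\begin{proof}
The first case is \cite[Lem.~0.6, Prop.~1.3]{CTS}. In the second, let $N=M(-1)$ be the Tate twist, $\Z[N]$ the free abelian group on the set $N$, and $L$ the kernel of $\Z[N]\to N$. This map is onto on $\h^0(K,\star)$, and $\h^1(K,\Z[N])=0$, so $\h^1(K,L)=0$. Now tensor with $\Gm$, using $N\otimes\Gm=0$ and $\mathrm{Tor}_1(N,\Gm)=N(1)=M$.
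\end{proof}

\subsection{Abelian varieties and the structure of algebraic groups}\label{sub ab}

Let $A$ be an abelian variety. Its Picard scheme $\pic_A$ is smooth, with identity component $A^\vee$. We write it additively and put $\iota=[-1]^*$. Let $t_a$ be the translation by $a$, and set $\phi_\ell(a)=t_a^*\ell-\ell$ for $\ell$ in $\pic_A$. By \cite[\S\S6, 8]{Mu}:
\begin{itemize}
\item $\phi_\ell(a)$ lies in $A^\vee$ and is additive in $\ell$ and in $a$, and $\phi_\ell=0$ if and only if $\ell$ lies in $A^\vee$;
\item $[m]^*$ is multiplication by $m$ on $A^\vee$, and $\iota\ell-\ell$ always lies in $A^\vee$;
\item $[m]^*=\frac{m^2+m}{2}+\frac{m^2-m}{2}\,\iota$ on $\pic_A$.
\end{itemize}
The schemes involved are smooth, so these identities hold as identities of morphisms. We also recall that homomorphisms between two abelian varieties form a finitely generated group. Finally, by rigidity, a connected algebraic group acting on $A$ by group automorphisms acts trivially.

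The next lemma combines three structure theorems, for which we refer to Brion.

\begin{lemma}\label{lem structure}
For every algebraic $k$-group $G$ there are an abelian variety $A$, a finite group scheme $Q$ acting on $A$, and a faithfully flat homomorphism $G\to A\rtimes Q$ with affine kernel.
\end{lemma}

\begin{proof}
By \cite[Th.~2]{Br2}, $G$ has an affine normal subgroup with proper quotient, so we may assume that $G$ is proper. By \cite[Th.~1]{Br2}, $G$ has a smooth connected normal subgroup $A'$ with affine quotient $Q$. Then $A'$ is an abelian variety and $Q$ is finite. By \cite[Th.~1.1]{Br1}, finiteness of $G/A'$ implies that $G=A'F$ for a finite subgroup $F$. The finite group $A'\cap F$ is normalized by $F$ and centralized by $A'$, so it is normal in $G$. The quotient is $A\rtimes Q$ with $A=A'/(A'\cap F)$.
\end{proof}

\section{Cohomological invariants: constructions}\label{sec constr}

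\subsection{Generalities}\label{sub general}

For an abelian sheaf $M$, let $\inv^2(G,M)$ be the group of natural transformations from $\h^1(\star,G)$ to $\h^2(\star,M)$ on the category of field extensions of $k$. It is the direct sum of $\h^2(k,M)$ and $\inv^2(G,M)_0$. Pullback along torsors gives a homomorphism $\h^2(\B G,M)\to\inv^2(G,M)$. By Subsection~\ref{sub BG}, its normalized part is $\delta$.

Let $M$ be an ind-torus or a sheaf as in Lemma~\ref{lem resolution}. In the latter case $\h^2(K,M)\subset\h^2(K,S)$, so Lemma~\ref{lem tori}(a) holds for $M$ too. Every $G$-torsor $Y/K$ is split by an extension of some finite degree $d$, and $d$ then kills the value on $Y$ of every normalized invariant. For $\xi=(\xi_n)\in\cext(G,M)$ we can therefore put
\[ \hat\delta(\xi)(Y)=\delta(\xi_n)(Y)\qquad\text{for any multiple $n$ of $d$.} \]
This is independent of the choices and compatible with field extensions. It defines the \emph{completed connection morphism}
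\[ \hat\delta:\cext(G,M)\to\inv^2(G,M)_0, \]
which is functorial in $G$ and in $M$.

\subsection{Invariants of affine groups}

The proof below combines the balanced elements of \cite[\S3]{BM} with the simplicial spectral sequence used in \cite{EKLV,Lo}. We choose a simplicial scheme whose terms are smooth even when $G$ is not.

\begin{prop}\label{prop affine}
Let $G$ be an affine algebraic $k$-group and $S$ a flasque ind-torus. Then $\delta:\ext(G,S)\to\inv^2(G,S)_0$ is an isomorphism, and these groups have finite exponent.
\end{prop}

\begin{proof}
Embed $G$ in $\mathrm{GL}_N$ with $N\geqslant1$. Let $V$ be the space of $(N+2)\times N$ matrices, with the right action of $G$. Let $U\subset V$ be the open set of matrices of rank $N$; its complement has codimension $3$. Put $X_i=U^{i+1}/G$ and $X=X_0$. The scheme $X$ is a Zariski locally trivial bundle over a Grassmannian, with fibre $\mathrm{GL}_N/G$. So it is smooth and integral, of dimension $\geqslant2$. Each projection $X_{i+1}\to X_i$ presents $X_{i+1}$ as an open subset of a vector bundle over $X_i$, with complement of codimension $3$.

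Let $F=k(X)$, and let $p_1,p_2:X_1\to X$ be the projections. A class in $\h^2(X,S)$ or in $\h^2(F,S)$ is \emph{balanced} if its two pullbacks to $X_1$, respectively to $k(X_1)$, agree. Let $Y_{\mathrm{gen}}/F$ be the generic fibre of $U\to X$. Both pullbacks of $U\to X$ are isomorphic to $U^2\to X_1$, so evaluation at $Y_{\mathrm{gen}}$ gives the second map in
\[ \h^2(\B G,S)\longrightarrow\inv^2(G,S)\longrightarrow\h^2(F,S)_\bal . \]
We show that the second map is injective and that the composite is bijective.

$\diamond$ Suppose that $\lambda(Y_{\mathrm{gen}})=0$, and let $Y/K$ be a $G$-torsor. The twist $U_Y=(Y\times U)/G$ is a dense open subset of a $K$-vector space $V_Y$, and it dominates $X$. The torsors $Y$ and $Y_{\mathrm{gen}}$ become isomorphic over $K(U_Y)$, so $\lambda(Y)$ vanishes over that field. But the maps $\h^2(K,S)\to\h^2(V_Y,S)\to\h^2(K(U_Y),S)$ are injective, by the zero section and Lemma~\ref{lem tori}(d). Hence $\lambda=0$.

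$\diamond$ The simplicial scheme $X_\bullet$ is the \v Cech nerve of the covering $X\to\B G$. This gives a spectral sequence
\[ E_1^{i,j}=\h^j(X_i,S)\Rightarrow\h^{i+j}(\B G,S). \]
For $j\leqslant1$, all coface maps of the cosimplicial group $\h^j(X_\bullet,S)$ are bijective by Lemma~\ref{lem tori}(b),(c). This cosimplicial group is therefore constant, and $E_2^{i,j}=0$ for $i\geqslant1$, $j\leqslant1$. It follows that $\h^2(\B G,S)=E_2^{0,2}=\h^2(X,S)_\bal$.

$\diamond$ It remains to prove that $\h^2(X,S)_\bal=\h^2(F,S)_\bal$. By Lemma~\ref{lem tori}(d) for $X$ and $X_1$, it is enough to extend a balanced class $a\in\h^2(F,S)$ to $X$. Let $W\subset X$ be a maximal open subset over which $a$ has an extension $\alpha$. Suppose that $x\notin W$ is a point of codimension $1$, and put $R=\mathcal O_{X,x}$. The base change $\Omega$ of $p_1:p_2^{-1}(W)\to X$ to $R$ is open in an affine space over $R$. Its geometric fibres are copies of the preimage of $W$ in $U$, so they are not empty. The field $k(x)$ is infinite because $\dim X\geqslant2$. Hence the special fibre has a rational point, which lifts to a section $s:\spec(R)\to\Omega$.

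The classes $p_2^*\alpha$ and $p_1^*a$ agree at the generic point of $\Omega_F$, hence on $\Omega_F$ by Lemma~\ref{lem tori}(d). So $(p_2s)^*\alpha\in\h^2(R,S)$ restricts to $a$, and $a$ extends to a neighbourhood $W'$ of $x$. The two extensions agree on $W\cap W'$ by Lemma~\ref{lem tori}(d). By the Mayer--Vietoris sequence, $a$ extends to $W\cup W'$, a contradiction. Thus $W$ contains all points of codimension $1$, and $W=X$ by Lemma~\ref{lem tori}(b).

Consequently $\h^2(\B G,S)=\inv^2(G,S)$, and $\delta$ is bijective. If $Y_{\mathrm{gen}}$ is split by an extension of degree $d$, then $d$ kills the generic value of each normalized invariant, and so it kills $\inv^2(G,S)_0$.
\end{proof}

\subsection{Reduction of torsors to affine subgroups}\label{sub reduction}

Let $G$ be any algebraic $k$-group, and fix $G\to A\rtimes Q$ as in Lemma~\ref{lem structure}. For $n\geqslant1$, let $G_n\subset G$ be the preimage of the finite group scheme $A[n]\rtimes Q$. It is affine, and $G_n\subset G_{nm}$. Let $A_n$ be the variety $A$ with the action of $G$ given by
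\[ (a,q)\cdot x=qx+na,\qquad (a,q)\in A\rtimes Q . \]
The orbit map of $0$ is faithfully flat and the stabilizer of $0$ is $G_n$, so $A_n=G/G_n$. The projection $G/G_n\to G/G_{nm}$ is the map $[m]:A_n\to A_{nm}$.

\begin{lemma}\label{lem reduction}
Every $G$-torsor over a field is induced from a $G_n$-torsor for some $n$. Hence an invariant of $G$ is determined by its restrictions to the $G_n$.
\end{lemma}

\begin{proof}
Let $Y/K$ be a $G$-torsor. Let $A'$ be the abelian variety obtained by twisting $A$ by $Y$, with $G$ acting through $Q$. Twisting the translation action of $A$ on $A_n$ makes $Z_n=Y\times^GA_n=Y/G_n$ a torsor under $A'$. The map $Z_1\to Z_n$ is equivariant with respect to $[n]:A'\to A'$, so $[Z_n]=n[Z_1]$ in the torsion group $\h^1(K,A')$. Thus $Y/G_n$ has a $K$-point for some $n$, and this point is a reduction of $Y$ to $G_n$.
\end{proof}

\section{Full description of the invariants}\label{sec main}

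\subsection{Statement}

\begin{thm}\label{thm main}
Let $G$ be an algebraic $k$-group and $S=L\otimes\Gm$ a flasque ind-torus, for instance $S=\Gm$. Then
\[ \hat\delta:\cext(G,S)\longrightarrow\inv^2(G,S)_0 \]
is an isomorphism, functorial in $G$ and in $S$.
\end{thm}

\paragraph{Sketch of the proof.}
By Section~\ref{sec constr}, a normalized invariant of $G$ is determined by a compatible family of classes $\alpha_n\in\h^2(\B G_n,S)$. We study the fibrations $\B G_n\to\B G$, whose fibre is $A$. The obstructions to descending the $\alpha_n$ to $\B G$ are compatible under the maps $[m]^*$, and we show that this forces them to vanish. The descended classes are not unique, and the ambiguity produces the completion. Pullback by multiplication maps is also used by Creutz \cite{Cr}, to kill Brauer classes on torsors under abelian varieties over number fields.

\subsection{Proof}

We keep the notation of Subsection~\ref{sub reduction}, and put $E=\ext(G,S)=\h^2(\B G,S)_0$.

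\paragraph{Step 1: An exact sequence.}
Consider $f_n:\B G_n=[A_n/G]\to\B G$. Its fibre over the base point is $\pi:A\to\spec(k)$, and $R^jf_{n*}S$ is the sheaf $R^j\pi_*S$ with the action of $G$ induced by the action on $A_n$. We have $\pi_*S=S$, with trivial action, and $R^1\pi_*S=L\otimes\pic_A$. Indeed, this can be checked \'etale locally when $L$ has finite rank, and follows by a colimit in general. Let $\cP_n$ be $L\otimes\pic_A$ with this action of $G$. The Leray spectral sequence gives an exact sequence
\begin{multline}\label{eq leray}
\h^1(\B G_n,S)\to\h^0(\B G,\cP_n)\overset{d_n}{\longrightarrow}\h^2(\B G,S)\\
\overset{f_n^*}{\longrightarrow}\h^2(\B G_n,S)'\overset{\kappa_n}{\longrightarrow}\h^1(\B G,\cP_n),
\end{multline}
where $\h^2(\B G_n,S)'$ is the kernel of the map from $\h^2(\B G_n,S)$ to $\h^0(\B G,R^2f_{n*}S)$. We use two naturality properties.
\begin{enumerate}
\item[(N1)] The map $[m]:A_n\to A_{nm}$ induces a morphism from the sequence for $nm$ to the sequence for $n$. It is the identity on $\h^2(\B G,S)$, and is given by $[m]^*:\cP_{nm}\to\cP_n$ on the second and fifth terms.
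\item[(N2)] If $\alpha\in\h^2(\B G_n,S)$ restricts to $0$ on the fibre $A$, then $\alpha\in\h^2(\B G_n,S)'$ and $\kappa_n(\alpha)\in\h^1(\B G,\cP_n)_0$.
\end{enumerate}
Property (N2) follows by comparison with the spectral sequence of $\pi$, since $\h^0(\B G,R^2f_{n*}S)$ is a subgroup of $(R^2\pi_*S)(k)$.

\paragraph{Step 2: The map $\hat\delta$ is injective.}
An element of $\h^0(\B G,\cP_n)$ is fixed by all translations of $A$, because $[n]$ is surjective. So it lies in $L\otimes A^\vee$. On this subsheaf $G$ acts through $Q$, independently of $n$. Hence
\[ C:=\h^0(\B G,\cP_n)\subset(L\otimes A^\vee)(k) \]
does not depend on $n$, and $[m]^*$ is multiplication by $m$ on $C$. By (N1), $d_n=n\,d_1$. Put $D=d_1(C)$. A class killed by $f_n^*$ is normalized, so \eqref{eq leray} gives
\begin{equation}\label{eq kernel}
\ker\big(E\to\ext(G_n,S)\big)=nD .
\end{equation}
In particular $E/D$ embeds in $\ext(G_1,S)$. By Proposition~\ref{prop affine} there is an integer $m_0\geqslant1$ such that
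\begin{equation}\label{eq m0}
m_0E\subset D .
\end{equation}
Then $nm_0E\subset nD\subset nE$ for all $n$, whence
\begin{equation}\label{eq completion}
\widehat E=\varprojlim_n E/nD\ \subset\ \varprojlim_n\ext(G_n,S).
\end{equation}
If $\xi\in\widehat E$ has components $\xi_n\in\ext(G_n,S)$, then the restriction of $\hat\delta(\xi)$ to $G_n$ is $\delta(\xi_n)$, by functoriality. If $\hat\delta(\xi)=0$, Proposition~\ref{prop affine} gives $\xi_n=0$ for all $n$, so $\xi=0$.

\paragraph{Step 3: Compatible obstructions vanish.}

\begin{prop}\label{prop vanishing}
Let $\beta_n\in\h^1(\B G,\cP_n)_0$, for $n\geqslant1$, satisfy $[m]^*\beta_{nm}=\beta_n$ for all $m$ and $n$. Then $\beta_n=0$ for all $n$.
\end{prop}

The proof rests on two lemmas.

\begin{lemma}\label{lem psi}
For all $r,n\geqslant1$ there is a $G$-equivariant homomorphism $\psi_r:\cP_{2rn}\to\cP_n$ such that $[2r]^*=r\,\psi_r$.
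\end{lemma}

\begin{proof}
It is enough to treat $L=\Z$. Put $\psi_r=(2r+1)+(2r-1)\iota$. By Subsection~\ref{sub ab} we have $[2r]^*=r\psi_r$. Moreover $\psi_r$ is multiplication by $2$ on $A^\vee$, and $\phi_{\psi_r\ell}=4r\,\phi_\ell$. Therefore
\[ \psi_r(t_{2rna}^*\ell)=\psi_r\ell+4rn\,\phi_\ell(a)=t_{na}^*(\psi_r\ell). \]
So $\psi_r$ is equivariant for $A\subset A\rtimes Q$. It is equivariant for $Q$ because the action of $Q$ commutes with $[-1]$.
\end{proof}

\begin{lemma}\label{lem divisible}
Let $\nu$ be the order of the finite \'etale group $G/G^0$. An element of $\h^1(\B G,\cP_n)_0$ which is divisible in this group by every positive integer is killed by $2\nu$.
\end{lemma}

\begin{proof}
By rigidity $Q^0$ acts trivially on $A$. So $G^0$ acts trivially on $A^\vee$, and there is a faithfully flat homomorphism $G^0\to A\times Q^0\to A$, whose kernel $N$ is affine.

$\diamond$ Let $H=\Hom(G^0_{k_s},A^\vee_{k_s})$. We claim that $eH$ is finitely generated for some $e\geqslant1$. We may check this over $\bar k$. A homomorphism $N\to A^\vee$ is then trivial on the smooth connected affine group $(N_{\mathrm{red}})^0$. Its image is thus a finite group scheme, whose order is at most the degree of $N/(N_{\mathrm{red}})^0$. So $\Hom(N,A^\vee)$ has a finite exponent $e$, and $eH\subset\Hom(A,A^\vee)$. This proves the claim. It follows that $\bigcap_{r\geqslant1}rH'=0$ for every quotient $H'$ of $H$. The same is then true of $L\otimes H'$, which is a direct sum of copies of $H'$.

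$\diamond$ A crossed homomorphism $G^0_{k_s}\to(\pic_A)_{k_s}$ takes values in $A^\vee$ by connectedness, and so it is an element of $H$. Let $H'$ be the quotient of $H$ by the elements $\partial x$, $x\in\pic_A(k_s)$, formed for the action on $A_n$. Restriction to $G^0_{k_s}$ defines a homomorphism
\[ \h^1(\B G,\cP_n)_0\to L\otimes H' . \]
Let $c:G\to\cP_n$ be a crossed homomorphism whose class is divisible by every integer. Its image in $L\otimes H'$ is zero. Hence $c=\partial x$ on $G^0_{k_s}$, for some $x\in\cP_n(k_s)$.

$\diamond$ Let $\sigma\in\mathrm{Gal}(k_s/k)$. Since $c$ is defined over $k$, the element $\sigma x-x$ is fixed by $G^0$, hence by all translations. So it lies in $L\otimes A^\vee$, where $1+\iota$ vanishes. Consequently $y=x+\iota x$ belongs to $\cP_n(k)$. The difference $y-2x=\iota x-x$ lies in $L\otimes A^\vee$, so it is fixed by $G^0$. Thus $c'=2c-\partial y$ vanishes on $G^0$, and factors through $G/G^0$. Put
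\[ z=\sum_{\gamma\in(G/G^0)(k_s)}c'(\gamma)\ \in\cP_n(k). \]
Summing the relation $c'(g\gamma)=c'(g)+g\,c'(\gamma)$ over $\gamma$ gives $z=\nu\,c'(g)+gz$. Therefore $2\nu\,c=\partial(\nu y-z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop vanishing}]
By Lemma~\ref{lem psi}, $\beta_n=r\,\psi_r(\beta_{2rn})$ for all $r$ and $n$. By Lemma~\ref{lem divisible}, every $\beta_n$ is then killed by $2\nu$. Taking $r=2\nu$ gives $\beta_n=\psi_r(2\nu\,\beta_{2rn})=0$.
\end{proof}

\paragraph{Step 4: The map $\hat\delta$ is surjective.}
Let $\lambda\in\inv^2(G,S)_0$. By Proposition~\ref{prop affine}, its restriction to $G_n$ is $\delta(\alpha_n)$ for a unique $\alpha_n\in\h^2(\B G_n,S)_0$. By uniqueness, $\alpha_{nm}$ restricts to $\alpha_n$.

The map $A\to\B G_n$ from the fibre classifies the $G_n$-torsor $G\to G/G_n$. The $G$-torsor induced by it is trivial. Since $\lambda$ is normalized, the pullback of $\alpha_n$ to $A$ vanishes at the generic point. It is therefore zero, by Lemma~\ref{lem tori}(d).

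By (N2), the classes $\beta_n=\kappa_n(\alpha_n)$ are defined and lie in $\h^1(\B G,\cP_n)_0$. By (N1), they satisfy $[m]^*\beta_{nm}=\beta_n$. So they vanish by Proposition~\ref{prop vanishing}. By \eqref{eq leray}, each $\alpha_n$ is the restriction of a class in $\h^2(\B G,S)$, which is normalized because $\alpha_n$ is. By \eqref{eq kernel} and \eqref{eq completion}, the family $(\alpha_n)$ is then an element $\xi$ of $\widehat E$. The invariants $\hat\delta(\xi)$ and $\lambda$ agree on every $G_n$, so they are equal by Lemma~\ref{lem reduction}. This proves Theorem~\ref{thm main}. \qed

\section{Applications}\label{sec appl}

\subsection{Other coefficients}

\begin{thm}\label{thm coeff}
Let $G$ be an algebraic $k$-group. Let $M$ be an algebraic group of multiplicative type, or a torsion Galois module whose elements have order invertible in $k$. Fix a resolution \eqref{eq resolution}, by tori in the first case, and put
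\[ \Delta=\mathrm{coker}\big(\Hom(G,S)\to\Hom(G,P)\big). \]
\begin{enumerate}
\item[(i)] There is an isomorphism, functorial in $G$,
\[ \inv^2(G,M)_0\simeq\ker\big(\cext(G,S)\to\cext(G,P)\big). \]
\item[(ii)] If $G$ is affine, there is an exact sequence
\[ 0\to\Delta\to\ext(G,M)\overset{\delta}{\longrightarrow}\inv^2(G,M)_0\to0 . \]
\item[(iii)] If $M$ is of multiplicative type, then $\hat\delta:\cext(G,M)\to\inv^2(G,M)_0$ is onto and has finite kernel.
\item[(iv)] If $M$ is of multiplicative type, then $\hat\delta$ is bijective for every $G$ if and only if $M$ is a flasque torus.
\end{enumerate}
\end{thm}

\begin{proof}
Write $E_M,E_S,E_P$ for the groups of central extensions of $G$ by $M,S,P$. By \eqref{eq ext}, the cohomology sequence of \eqref{eq resolution} on $\B G$ gives an exact sequence
\[ 0\to\Delta\to E_M\to E_S\overset{u}{\longrightarrow}E_P . \]
Since $\h^1(K,P)=0$, the group $\h^2(K,M)$ is the kernel of $\h^2(K,S)\to\h^2(K,P)$. So $\inv^2(G,M)_0$ is the kernel of $\inv^2(G,S)_0\to\inv^2(G,P)_0$. Now (i) follows from Theorem~\ref{thm main}, and (ii) from Proposition~\ref{prop affine}.

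We prove (iii). As $u:S\to P$ is a surjection of tori, there are $v:P\to S$ and $e\geqslant1$ with $uv=e$. The group $\Hom(G,P)$ is finitely generated, so $\Delta$ is finite. Let $J=\ker(E_S\to E_P)=E_M/\Delta$. Let $N_n$ and $I_n$ be the kernel and the image of $E_M/nE_M\to E_S/nE_S$.

$\diamond$ We first check that $\varprojlim I_n=\ker(\widehat E_S\to\widehat E_P)$. One inclusion is clear. For the other, represent an element of the kernel by a family $(x_n)$ in $E_S$. Then $u(x_{ne})=ne\,y$ for some $y\in E_P$. The element $x_{ne}-n\,v(y)$ lies in $J$ and is congruent to $x_n$ modulo $nE_S$, as required.

$\diamond$ Next we bound the system $(N_n)$. Apply Step~2 of Section~\ref{sec main} to the torus $P$. It gives $D\subset E_P$ and $m_0$ with $m_0E_P\subset D$. By \eqref{eq leray}, $D=C/C'$, where $C$ is a group of $k$-points of an abelian variety and $C'$ is a quotient of the finitely generated group $\h^1(\B G_1,P)=\Hom(G_1,P)$. The exact sequence $C[n]\to D[n]\to C'/nC'$ shows that $D[n]$ is generated by $s$ elements, with $s$ independent of $n$.

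Let $T_n=u^{-1}(D[n])\subset E_S$. The subgroup $nT_n/nJ$ of $J/nJ$ is a quotient of $T_n/J\subset D[n]$, so it is generated by $s$ elements. It is killed by $e$, since for $x\in T_n$ we have $enx=n(ex-vu(x))$ and $ex-vu(x)\in J$. Its order is therefore at most $e^s$.

Let $w\in E_M$ represent an element of $N_{nm_0}$. Its image in $J$ is $nm_0x$ for some $x\in E_S$, and then $m_0x\in T_n$. So the image of $w$ in $J/nJ$ lies in $nT_n/nJ$. The kernel of $E_M/nE_M\to J/nJ$ is a quotient of $\Delta$. Hence the image of $N_{nm_0}\to N_n$ has order at most $|\Delta|\,e^s$.

Thus $(N_n)$ satisfies the Mittag-Leffler condition and has a finite limit. The sequence
\[ 0\to\varprojlim N_n\to\widehat E_M\to\varprojlim I_n\to0 \]
is therefore exact, and (iii) follows from (i).

In (iv), sufficiency is Theorem~\ref{thm main}. For necessity take $G=P$. Then $E_M$ has finite exponent, because $\Delta$ and $E_S$ do, so $\hat\delta=\delta$. If this map is injective, then $\Delta=0$ by (ii), and the identity of $P$ lifts to $S$. So $M$ is a direct factor of $S$, hence a flasque torus.
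\end{proof}

If $p>0$, a $p$-primary torsion Galois module has no cohomology in degree $2$ over any $K$. So (i) accounts for all torsion Galois modules. Likewise, (iii) shows that $\delta$ itself is onto for every finite Galois module $M$ and every $G$: the prime-to-$p$ part of $M$ is of multiplicative type, and $\ext(G,M)$ has finite exponent.

\subsection{Invariants which are not given by connecting morphisms}

\begin{prop}\label{prop abelian}
For an abelian variety $A$ over any field $k$,
\[ \inv(A,\br)_0\simeq\varprojlim_nA^\vee(k)/nA^\vee(k). \]
\end{prop}

\begin{proof}
Take $G=A$ and $Q=1$, so that $G_1=1$. Then \eqref{eq leray} gives the Barsotti--Weil formula $\ext(A,\Gm)\simeq A^\vee(k)$. Apply Theorem~\ref{thm main}.
\end{proof}

\begin{ex}
If $k$ is algebraically closed and $A\neq0$, then $A^\vee(k)$ is non-zero and divisible. So $\inv(A,\br)_0=0$, and $\delta$ is not injective. On the other hand, the elliptic curve $y^2+y=x^3-x$ over $\Q$ has Mordell--Weil group $\Z$. For this curve $\delta$ is the inclusion $\Z\subset\widehat\Z$.
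\end{ex}

\begin{prop}
Let $k$ be finitely generated over its prime field, and let $G$ be an algebraic $k$-group. Then $\ext(G,\Gm)\simeq T\oplus\Z^r$ with $T$ of finite exponent and $r$ finite, and
\[ \inv(G,\br)_0\simeq T\oplus\widehat\Z^{\,r}. \]
The map $\delta$ is injective, and it is onto if and only if $r=0$.
\end{prop}

\begin{proof}
By the theorem of Mordell--Weil and Lang--N\'eron, $A^\vee(k)$ is finitely generated, and hence so are $C$ and $D$. By \eqref{eq m0}, $m_0\,\ext(G,\Gm)$ is finitely generated. This gives the decomposition, and the rest follows from Theorem~\ref{thm main}.
\end{proof}

\subsection{Comments}\label{sub comments}

\paragraph{The hypothesis on $G$.}
Finite type cannot be weakened to locally of finite type. The constant group $\Z^2$ over $\Q$ has only trivial torsors over fields. But the commutator identifies $\ext(\Z^2,\Gm)$ with $\Q^\times$, whose completion is not zero.

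\paragraph{The hypothesis on $M$.}
Over a perfect field, a commutative affine algebraic group is the product of a group of multiplicative type and a unipotent group, and the latter has trivial $\h^2$ over every $K$. So the surjectivity in Theorem~\ref{thm coeff}(iii) holds for all commutative affine algebraic $M$. This fails over every imperfect field, as follows.

\begin{ex}
Let $k'=k(t)$ with $t^p\in k$ and $t\notin k$, and let $\theta$ be the $k$-derivation of $k'$ with $\theta(t)=t$. Let $R=\mathrm R_{k'/k}\Gm$ be the Weil restriction, and let $V$ be the vector group attached to the quotient vector space $k'/k$. The formula $x\mapsto\theta(x)/x$ defines a homomorphism $R\to V$. Writing $x=\sum_{i<p}x_it^i$, one sees that its kernel is $M=\coprod_{i<p}\Gm\,t^i$, an extension of $\Z/p$ by $\Gm$. By dimensions, $R\to V$ is onto. Hence $\h^2(K,M)=\h^2(K,R)$ for all $K$.

Take $G=\Z/p$. Since $\h^1(k,R)=\h^1(k,V)=0$, the $p$-th power of a lift of the generator gives identifications
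\[ \ext(G,R)=k'^\times/k'^{\times p}=\ext(G_{k'},\Gm),\qquad\ext(G,V)=k'/k . \]
Restricting to fields containing $k'$ and pushing forward along $R_{k'}\to\Gm$, we see from Proposition~\ref{prop affine} that $\delta$ is injective on $\ext(G,R)$. The class of $1+t$ has non-zero image $t/(1+t)$ in $k'/k$, so it does not come from $\ext(G,M)$. Its invariant is therefore an element of $\inv^2(G,R)_0=\inv^2(G,M)_0$ which is given by no central extension of $G$ by $M$. Completing changes nothing, since $\ext(G,M)$ is killed by $p$, by transfer along $\spec(k)\to\B G$.
\end{ex}

\paragraph{The coefficients $\Q/\Z(j)$.}
Theorem~\ref{thm main} gives $\inv^2(G,\Q/\Z(1))_0=\inv(G,\br)_0$. Theorem~\ref{thm coeff}(i) gives the invariants with coefficients in the prime-to-$p$ part of $\Q/\Z(j)$, for every $j$. If $p>0$, the $p$-part of $\h^2(K,\Q/\Z(j))$ is zero for $j\neq1,2$. For $j=2$ it is the group of sections of an \'etale sheaf, so it is detected over $K_s$ and gives no normalized invariant of a smooth group. The remaining case, the $p$-part for $j=2$ and $G$ not smooth, is not treated here.

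\end{document}
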